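\documentclass[prd,nofootinbib,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Gyroscopes on Arbitrary Trajectories in an Acoustic Black Hole:\\
Exact Precession and Its Realization by Trapped Sound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the exact precession rate of a test gyroscope on any timelike worldline in any $(2+1)$ dimensional acoustic metric, with no assumption of stationarity or symmetry. In the `Draining Sink' black hole with ergosphere radius $r_E$, the rate per unit laboratory time is at most $r_E/r^2+C_*|a|$, where $|a|$ is the proper acceleration and $C_*=[(\sqrt5-1)/2]^{5/2}$. Both coefficients are optimal, and the bound holds on both sides of the horizon. The known divergence for stationary gyroscopes at the horizon is due to time dilation alone: in every stationary axisymmetric flow the laboratory rate has a finite limit, fixed by the angular velocity and surface gravity of the horizon. The precession is integrated along all timelike geodesics of the Draining Sink. Finally, we prove that a scalar sound field can serve as the gyroscope. The axis of a dipole mode in a moving trap of size $\epsilon$ follows the precession law with an error $O(\epsilon)$, also across the horizon. For the full Bogoliubov equations of a two-component condensate with healing length $\xi$, the error is $O(\epsilon+\xi^2/\epsilon^3)$.
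\end{abstract}

\maketitle

\section{Introduction}

A torque-free gyroscope keeps its spin Fermi-Walker transported along its worldline. The geodetic, Lense-Thirring and Thomas precessions all follow from this rule. Sound in a moving fluid propagates in an effective Lorentzian metric \cite{unruh,visser}, so one may hope to study these precessions in the laboratory, including the strong-field region near a horizon.

Chakraborty, Ganguly and Majumdar \cite{cgm} computed the precession of a static gyroscope in the Draining Sink (DS) flow and found a divergence at the ergosphere. Chakraborty and Majumdar \cite{cm}, using the method of Ref.~\cite{ckp}, extended this to gyroscopes in uniform circular motion. Their frequency is finite at the ergosphere, but diverges at the horizon unless the orbit has zero angular momentum. Chakraborty and Mukhopadhyay \cite{cmu} carried the analysis over to surface waves. These works treat only Killing trajectories, which cannot enter the black hole. More recently, Furtado {\it et al.} \cite{furtado} found the holonomy around spacelike circles in a vortex without a drain.

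More is known in general relativity. Jantzen, Carini and Bini \cite{jcb} developed the theory of precession relative to an arbitrary family of observers, and Hamilton and Lisle \cite{river} described transport near a black hole in the frame of an infalling `river'. Precession along Kerr geodesics has been worked out \cite{bgj} from Marck's construction \cite{marck}. It is also known that precession can stay finite on non-Killing trajectories through a regular horizon; see Majumder \cite{majumder} and references therein. We apply the boosted-frame method of Ref.~\cite{jcb} to observers drifting with the fluid. This gives an explicit law in terms of the measured flow, from which we obtain optimal bounds, a universal horizon limit and the solution for all DS geodesics.

There is also a physical gap to be filled. The acoustic metric governs sound, and sound is a scalar field. Nothing obliges a material body in the fluid to undergo Fermi-Walker transport in that metric. Phonon spins, swimming rods and tethered floats have been proposed as gyroscopes \cite{cgm,cm,cmu}, but the transport law was assumed for them and not derived. Ref.~\cite{furtado2} notes that the vector part of the holonomy matters only for quasiparticles with an internal frame. The rotating nodal lines observed by Singh {\it et al.} \cite{singh} are a global interference pattern in a weak flow, and do not follow a worldline. We show that a trapped dipole mode supplies the missing frame. Its precession is derived from the wave equation with an error bound, and the derivation survives the Lorentz-violating dispersion of a condensate.

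Section \ref{gf} derives the general law and applies it to the DS flow and to horizons. Section \ref{geo} treats geodesics. Section \ref{obs} constructs the gyroscope made of sound, and section \ref{con} concludes. The error bounds are proved in Appendix \ref{app}.

\section{General formalism for an arbitrary worldline in (2+1)D geometry}\label{gf}

In laboratory coordinates the acoustic metric is
\begin{equation}
ds^2=b^2\left[-c^2dt^2+|d\bm x-\bm v\,dt|^2\right].
\label{met}
\end{equation}
The flow velocity $\bm v$, the sound speed $c>0$ and the conformal factor $b>0$ are arbitrary smooth functions of $(t,\bm x)$. We write
\begin{equation}
N=bc,\qquad D=\partial_t+\bm v\cdot\nabla,\qquad
\zeta=\partial_1v_2-\partial_2v_1,\qquad
\sigma_{ij}=\tfrac12(\partial_iv_j+\partial_jv_i),
\end{equation}
and $\bm p\times\bm q=p_1q_2-p_2q_1$. The vectors $e_0=D/N$ and $e_i=\partial_i/b$ form an orthonormal frame, which is regular at ergospheres and horizons. A worldline $\bm x=\bm X(t)$ has velocity
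\begin{equation}
u=\gamma(e_0+w_ie_i),\qquad \bm w=\frac{\dot{\bm X}-\bm v}{c},\qquad
\gamma=\frac1{\sqrt{1-w^2}},\qquad d\tau=\frac N\gamma\,dt ,
\end{equation}
where a dot denotes $d/dt$. It is timelike when $w=|\bm w|<1$.

The boost taking $e_0$ to $u$ carries the laboratory axes into the rest plane of the gyroscope:
\begin{equation}
\hat e_i=e_i+\frac{\gamma w_i}{1+\gamma}(u+e_0),\qquad
g(e_i,\hat e_j)=\delta_{ij}+\frac{\gamma^2w_iw_j}{1+\gamma}.
\label{boost}
\end{equation}
We define the precession angle $\theta$ by writing the unit spin as $S=\cos\theta\,\hat e_1+\sin\theta\,\hat e_2$. Section \ref{obs} shows that this is the angle read off in an experiment. The proper acceleration has components $a_i=g(\nabla_uu,\hat e_i)$. Fermi-Walker transport means that $\nabla_uS$ is parallel to $u$.

Suppose first that $w\ne0$, and put $\bm w=w(\cos\alpha,\sin\alpha)$. Let
\begin{equation}
n=\cos\alpha\,e_1+\sin\alpha\,e_2,\qquad m=-\sin\alpha\,e_1+\cos\alpha\,e_2,\qquad \hat n=\gamma(we_0+n).
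\end{equation}
Then $S=\cos(\theta-\alpha)\,\hat n+\sin(\theta-\alpha)\,m$, and the transport law is $d(\theta-\alpha)/d\tau=-g(\nabla_u\hat n,m)$. With $\mu=g(\nabla_ue_0,m)$ and $\nu=g(\nabla_ue_1,e_2)$ we have
\begin{equation}
\frac{d(\theta-\alpha)}{d\tau}=-\gamma w\mu-\gamma\Big(\frac{d\alpha}{d\tau}+\nu\Big),\qquad
\frac{\bm w\times\bm a}{w}=g(\nabla_uu,m)=\gamma\mu+\gamma w\Big(\frac{d\alpha}{d\tau}+\nu\Big).
\label{two}
\end{equation}
The frame has commutators
\begin{equation}
[e_0,e_i]=(e_i\ln N)e_0-N^{-1}(\partial_iv_j+\delta_{ij}D\ln b)e_j,\qquad
[e_1,e_2]=(e_2\ln b)e_1-(e_1\ln b)e_2 .
\end{equation}
The Koszul formula then gives
\begin{gather}
g(\nabla_{e_0}e_0,e_i)=e_i\ln N,\qquad
g(\nabla_{e_i}e_0,e_j)=\frac{\sigma_{ij}+\delta_{ij}D\ln b}{N},\qquad
g(\nabla_{e_0}e_1,e_2)=-\frac{\zeta}{2N},\nonumber\\
g(\nabla_{e_1}e_1,e_2)=-e_2\ln b,\qquad g(\nabla_{e_2}e_1,e_2)=e_1\ln b ,
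\label{conn}
\end{gather}
so that
\begin{equation}
Nw\mu=\gamma\,\bm w\times(\sigma\bm w+\nabla c+c\nabla\ln b),\qquad
N\nu=-\gamma\left(\tfrac12\zeta+c\,\bm w\times\nabla\ln b\right).
\end{equation}
Substitution in the first of Eqs.~(\ref{two}), with $\dot\alpha=\bm w\times\dot{\bm w}/w^2$, yields the precession law
\begin{equation}
\dot\theta=\gamma\left[\frac\zeta2-\bm w\times(\sigma\bm w+\nabla c)\right]
-\frac{\gamma^2}{1+\gamma}\,\bm w\times\dot{\bm w}.
\label{law1}
\end{equation}
The conformal factor has cancelled, so the path, the flow velocity and the sound speed determine the precession. If we instead eliminate $d\alpha/d\tau$ between the two Eqs.~(\ref{two}), we obtain
\begin{equation}
\dot\theta=\frac\zeta2-\frac{\gamma}{1+\gamma}\,\bm w\times(\sigma\bm w+\nabla c)
-\frac{c}{1+\gamma}\,\bm w\times(b\,\bm a-\nabla\ln b).
\label{law2}
\end{equation}
Both forms extend to $w=0$, because $d\theta/d\tau=-g(\nabla_u\hat e_1,\hat e_2)$ is a smooth function of $\bm w$ and $\dot{\bm w}$.

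Every coefficient in Eq.~(\ref{law2}) stays bounded as $\gamma\to\infty$. Let $\Sigma\ge0$ be half the difference of the eigenvalues of $\sigma$, so that $|\bm w\times\sigma\bm w|\le\Sigma w^2$. We have
\begin{equation}
\frac{\gamma w^2}{1+\gamma}=1-\frac1\gamma,\qquad
\frac{w}{1+\gamma}=\frac1\gamma\sqrt{\frac{\gamma-1}{\gamma+1}}\le
C_*\equiv\Big(\frac{\sqrt5-1}{2}\Big)^{5/2}\approx0.300 ,
\end{equation}
with the maximum at $\gamma^2=\gamma+1$. Hence, {\it for every timelike worldline in every flow},
\begin{equation}
\left|\dot\theta-\tfrac12\zeta\right|\le\Sigma+|\nabla c|+C_*\,c\,|b\,\bm a-\nabla\ln b| .
\label{genbound}
\end{equation}

\subsection{Application to the `Draining Sink' acoustic black hole}

The DS flow has $b=c=1$ and $\bm v=(-A\hat{\bm r}+B\hat{\bm\phi})/r$ with $A>0$. Its horizon is at $r=A$ and its ergosphere at $r_E=\sqrt{A^2+B^2}$. Here
\begin{equation}
\zeta=0,\qquad \sigma_{rr}=-\sigma_{\phi\phi}=\frac A{r^2},\qquad
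\sigma_{r\phi}=-\frac B{r^2},\qquad \Sigma=\frac{r_E}{r^2}.
\end{equation}
If $\chi$ is the angle from $\hat{\bm r}$ to $\bm w$, Eq.~(\ref{law2}) becomes
\begin{equation}
\dot\theta=\Big(1-\frac1\gamma\Big)\frac{A\sin2\chi+B\cos2\chi}{r^2}-\frac{\bm w\times\bm a}{1+\gamma}.
\label{ds}
\end{equation}
This holds for all $r>0$, and it implies
\begin{equation}
|\dot\theta|\le\frac{r_E}{r^2}+C_*|\bm a| .
\label{bound}
\end{equation}
Neither coefficient can be lowered, since $\bm w$ and $\bm a$ can be prescribed freely at any point. For the first, take $\bm a=0$, $(\sin2\chi,\cos2\chi)=(A,B)/r_E$ and $\gamma\to\infty$. For the second, take $\gamma=(1+\sqrt5)/2$, $\bm a\perp\bm w$ and $|\bm a|\to\infty$. In particular, the supremum of $|\dot\theta|$ over all freely falling gyroscopes on or outside the horizon is exactly $r_E/A^2$.

The rate per unit proper time is $\gamma\dot\theta$. Differentiating $\gamma=-g(u,e_0)$ and using Eq.~(\ref{conn}), we find
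\begin{equation}
\frac{d\ln\gamma}{dt}=\frac{\bm w\cdot\bm a}{\gamma}-\bm w\cdot\sigma\bm w,\qquad
\Big|\frac{d\ln\gamma}{dt}\Big|\le\frac{|\bm a|}2+\frac{r_E}{r^2}.
\label{gam}
\end{equation}
Thus the proper rate can diverge in a finite laboratory time only if the acceleration is unbounded or the gyroscope approaches $r=0$.

\subsection{Stationary gyroscopes at the horizon}

Consider any stationary axisymmetric flow, and let a prime denote $d/dr$. Put $f=1-v_r^2/c^2$ and $\Omega_a=v_\phi/r$. Where $f>0$, the timelike circular orbits have
\begin{equation}
\Omega=\Omega_a+\frac{s\,c\sqrt f}{r},\qquad
(w_r,w_\phi)=\Big(-\frac{v_r}c,\ s\sqrt f\Big),\qquad
\gamma^{-2}=f(1-s^2),
\end{equation}
with $-1<s<1$. In the notation of Ref.~\cite{cm}, $s=2q-1$. Since $\bm w$ rotates at the rate $\Omega$, Eq.~(\ref{law1}) reads
\begin{equation}
\dot\theta-\Omega=\gamma\left[\tfrac12\zeta-\Omega-\bm w\times(\sigma\bm w+\nabla c)\right].
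\end{equation}
We insert $\zeta/2=\Omega_a+r\Omega_a'/2$, $\sigma_{rr}=v_r'$, $\sigma_{\phi\phi}=v_r/r$ and $\sigma_{r\phi}=r\Omega_a'/2$, and use $f'=-2w_rw_r'$. The result is
\begin{equation}
\dot\theta=\Omega+\frac1{\sqrt{1-s^2}}\left\{s\left[\frac{cf'}2+\Big(c'-\frac cr\Big)f\right]
+\frac{1+s^2}2\,r\Omega_a'\sqrt f\right\}.
\label{circ}
\end{equation}

The frequency of Ref.~\cite{cm} is measured per unit proper time, against axes that turn with the orbit. It is therefore $\Omega_p=\gamma(\dot\theta-\Omega)$. For the DS flow, Eq.~(\ref{circ}) gives
\begin{equation}
\Omega_p=-\frac{B(1+s^2)\sqrt{r^2-A^2}+s(r^2-2A^2)}{(1-s^2)\,r^2\sqrt{r^2-A^2}},
\end{equation}
which is the main formula of that paper.\footnote{The time and angle used in Ref.~\cite{cm} differ from the laboratory ones by functions of $r$, which are constant on a circle.}

At a horizon $r=r_H$ we have $f=0$. Its surface gravity is $\kappa=cf'/2$ \cite{visser} and its angular velocity is $\Omega_H=\Omega_a(r_H)$. Hence, {\it in every stationary axisymmetric flow and for every fixed $s$},
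\begin{equation}
\lim_{r\to r_H}\dot\theta=\Omega_H+\frac{s}{\sqrt{1-s^2}}\,\kappa .
\label{univ}
\end{equation}
The divergence of $\Omega_p$ comes entirely from the factor $\gamma\propto f^{-1/2}$. It is absent for $q=1/2$ because $\dot\theta-\Omega$ then vanishes like $\sqrt f$. The parts of Eq.~(\ref{univ}) even and odd in $s$ determine $\Omega_H$ and $\kappa$. For the DS flow these are $B/A^2$ and $1/A$.

\section{Geodetic precession in the rotating acoustic black hole}\label{geo}

We now integrate the precession along DS geodesics. Write $\bm p=\gamma\bm w$. The conserved angular momentum and energy are $L=rp_\phi$ and $E=\gamma-Ap_r/r+BL/r^2$. Since $dr/d\tau=p_r-\gamma A/r$, we have, with $f=1-A^2/r^2$,
\begin{gather}
r^4\Big(\frac{dr}{d\tau}\Big)^2=Q(r)\equiv(E^2-1)r^4+(A^2-L^2-2BEL)r^2+r_E^2L^2,\label{rad}\\
\frac{d\phi}{d\tau}=\frac{L+B\gamma}{r^2},\qquad
f\gamma=E-\frac{BL}{r^2}+\frac Ar\frac{dr}{d\tau}.\label{phi}
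\end{gather}

In the spirit of Ref.~\cite{marck}, we build a frame from a symmetry. The Killing vector $Y=\partial_\phi$ has covector $r^2d\phi-B\,dt$, so
\begin{equation}
g(\nabla_UY,U')=(r\,dr\wedge d\phi)(U,U')={\rm vol}(\partial_t,U,U'),\qquad
{\rm vol}=r\,dt\wedge dr\wedge d\phi .
\end{equation}
The unit projection of $Y$ on the rest plane is $l_2=(Y+Lu)/\sqrt{r^2+L^2}$. Complete it to a positively oriented orthonormal frame $(u,l_1,l_2)$, and let $\Theta$ be the angle from $l_1$ to $S$. Along a geodesic,
\begin{equation}
\frac{d\Theta}{d\tau}=g(\nabla_ul_2,l_1)=\frac{{\rm vol}(\partial_t,u,l_1)}{\sqrt{r^2+L^2}}
=\frac{g(\partial_t,l_2)}{\sqrt{r^2+L^2}}=-\frac{B+EL}{r^2+L^2}.
\end{equation}
By Eq.~(\ref{boost}), the components of $l_2$ along the boosted radial and azimuthal axes are proportional to $(p_rp_\phi,\ 1+\gamma+p_\phi^2)$. Therefore, {\it on every timelike geodesic, inside or outside the horizon},
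\begin{equation}
\theta=\phi-\arctan\frac{p_rp_\phi}{1+\gamma+p_\phi^2}-(B+EL)\int\frac{d\tau}{r^2+L^2}.
\label{allgeo}
\end{equation}
We describe three families explicitly.

{\it Scattering orbits.} Here $E>1$ and $Q=(E^2-1)(r^2-r_+^2)(r^2-r_-^2)$, with turning point $r_+>\max(r_-,A)$. The arctangent vanishes at both ends of the orbit. The term of $\gamma$ that is odd in $dr/d\tau$ cancels between the two legs. The total precession is thus
\begin{equation}
\Delta\theta=2\int_{r_+}^\infty\left[\frac{r_E^2L}{A^2}+\frac{B(E-\Omega_HL)\,r^2}{r^2-A^2}
-\frac{(B+EL)\,r^2}{r^2+L^2}\right]\frac{dr}{\sqrt Q}.
\end{equation}
The substitution $r=r_+/\sin\lambda$ gives
\begin{equation}
\Delta\theta=\frac{2}{r_+\sqrt{E^2-1}}\left[\frac{r_E^2L}{A^2}K(k)
+B(E-\Omega_HL)\,\Pi\Big(\frac{A^2}{r_+^2},k\Big)-(B+EL)\,\Pi\Big(-\frac{L^2}{r_+^2},k\Big)\right].
\label{scat}
\end{equation}
Here $k=r_-/r_+$, $\Pi(n,k)=\int_0^{\pi/2}(1-n\sin^2\lambda)^{-1}(1-k^2\sin^2\lambda)^{-1/2}d\lambda$ and $K(k)=\Pi(0,k)$.

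{\it Plunges with $L=0$.} Now $\bm w$ is radial. Eqs.~(\ref{ds}) and (\ref{gam}) give $d\theta/d\tau=(\gamma-1)B/r^2$ and $d\gamma/d\tau=-(\gamma^2-1)A/r^2$. Hence $\theta+(B/A)\ln(1+\gamma)$ is conserved. At infinity $\gamma=E$, while at the horizon $E=\gamma-p_r$ gives $\gamma=(E+E^{-1})/2$. The precession accumulated between infinity and the horizon is
\begin{equation}
\Delta\theta=\frac BA\ln\frac{2E}{E+1}.
\label{plunge}
\end{equation}
This is a pure frame-dragging effect. It tends to $(B/A)\ln2$ at high energy.

{\it Circular orbits.} These have $\Omega=\pm r_E/r^2$ \cite{cm}, so $\bm w=(A,\pm r_E-B)/r$ and $(\sin2\chi,\cos2\chi)=\pm(A,B)/r_E$. Eq.~(\ref{ds}) gives
\begin{equation}
\dot\theta=\pm\frac{r_E}{r^2}\left[1-\sqrt{1-\frac{2r_E(r_E\mp B)}{r^2}}\right].
\label{circgeo}
\end{equation}
The bound (\ref{bound}) is saturated as the orbit becomes null. For $B=0$ this is Eq.~(30) of Ref.~\cite{cmu}. The plus sign before the square root in Ref.~\cite{cm} should be a minus sign.

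Refs.~\cite{cm,cmu} describe these orbits as stable, but they are all unstable. At the values of $E$ and $L$ of a circular orbit of radius $r_c$, Eq.~(\ref{rad}) has a double root and reads $(dr/d\tau)^2=r_E^2L^2(r^{-2}-r_c^{-2})^2$. With $|L|=\gamma(r_E\mp B)$, small displacements grow at the laboratory rate $2r_E(r_E\mp B)/r_c^3$. The quantity given there as an epicyclic frequency is this growth rate.

\section{Observational prospects: a gyroscope made of sound}\label{obs}

A gyroscope drifting with the fluid has $\bm w=0$ and turns at the rate $\zeta/2$, which vanishes in the DS flow. An advected rod along the unit vector $\bm d$, with alignment parameter $\lambda$, turns at Jeffery's rate $\zeta/2+\lambda\,\bm d\times\sigma\bm d$ \cite{jeffery}. Its rotation in the DS flow is therefore alignment with the shear, and does not measure precession. We need a probe that moves through the fluid and is governed by the acoustic metric.

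Standing waves have been known to sense rotation since Bryan \cite{bryan}. Small bound systems in curved spacetime are commonly described in Fermi coordinates \cite{parker,perche}, and adiabatic phases of Klein-Gordon fields were studied in Ref.~\cite{mosta}. These ideas suggest using a degenerate bound mode. We specify the trap in laboratory coordinates and control the error.

\subsection{A trapped dipole mode}

Let the field obey
\begin{equation}
\Box_g\Phi-V\Phi=0,
\label{kg}
\end{equation}
where the squared mass $V(t,\bm x)$ is set externally. Fix a smooth timelike worldline $\bm X(t)$ on a neighbourhood of $0\le t\le t_1$. We assume that $b$, $c$, $1/b$, $1/c$ and $\bm v$ are bounded on the plane together with all their derivatives. For the DS flow, this means smoothing a small core that lies inside the horizon and is avoided by the worldline.

Let $W(|\bm z|)>0$ be a smooth radial function on the plane, equal to a constant $W_\infty$ for $|\bm z|\ge1$. We require that
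\begin{equation}
H_0=-\Delta_z+W
\end{equation}
have an eigenvalue $\omega^2<W_\infty$ with a dipole eigenfunction $F(|\bm z|)z^1/|\bm z|$, and with no eigenfunction that is even under $\bm z\to-\bm z$. A sufficiently deep well with a flat circular bottom has this property. Its low levels approach those of a disc with Dirichlet conditions, whose second level consists of the two dipoles.

The trap is
\begin{equation}
V=\frac1{\epsilon^2}W\Big(\frac{|\Lambda(\bm x-\bm X)|}{\epsilon}\Big),\qquad
\Lambda_{ij}(t)=b\Big(\delta_{ij}+\frac{\gamma^2w_iw_j}{1+\gamma}\Big),
\label{trap}
\end{equation}
with $b$ evaluated on the worldline. It is an ellipse centred on $\bm X(t)$ and contracted by $1/\gamma$ along $\bm w$. It does not involve $\theta$, and it needs no correction for acceleration or curvature.

Let $(\rho,\varphi)$ be the polar coordinates of $\Lambda(\bm x-\bm X)/\epsilon$, let $\theta(t)$ be any solution of Eq.~(\ref{law1}), and define
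\begin{equation}
\Phi_0=F(\rho)\,\cos\big(\varphi-\theta(t)\big)\,
\cos\Big\{\frac\omega\epsilon\big[\tau(t)-\gamma b\,\bm w\cdot(\bm x-\bm X)\big]\Big\},\qquad P_0=D\Phi_0 .
\label{dipole}
\end{equation}
This is an oscillating dipole whose axis has the direction $\theta(t)$ once the contraction is undone. Errors are measured in the energy norm
\begin{equation}
\|(\Phi,P)\|_\xi^2={\cal Q}(\Phi)+\int P^2d^2x+\xi^2{\cal Q}(P),\qquad
{\cal Q}(\Phi)=\int\big(|\nabla\Phi|^2+V\Phi^2\big)d^2x ,
\label{norm}
\end{equation}
where $\xi=0$ for the present. The norm of $(\Phi_0,P_0)$ is bounded above and away from zero as $\epsilon\to0$. Appendix \ref{app} proves the following statement.

{\it For all sufficiently small $\epsilon$, the solution of Eq.~(\ref{kg}) with $(\Phi,D\Phi)=(\Phi_0,P_0)$ at $t=0$ satisfies}
\begin{equation}
\|(\Phi-\Phi_0,\,D\Phi-P_0)\|_0\le C\epsilon,\qquad 0\le t\le t_1 .
\label{thm1}
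\end{equation}
{\it The constant $C$ depends on the flow, the worldline, $W$, $F$ and $t_1$, but not on $\epsilon$.}

The worldline may be accelerated and may cross the ergosphere and the horizon. Thus the nodal line of a spinless field displays the precession found in sections \ref{gf} and \ref{geo}.

\subsection{Realization in a two-component condensate}

A Rabi coupling gives a mass to the sound mode carried by the relative phase of two condensates \cite{vw,berti}. We use its spatial profile as the trap. The Gross-Pitaevskii equations for atoms of mass $m_a$ are
\begin{equation}
i\hbar\partial_t\psi_j=\Big[-\frac{\hbar^2\Delta}{2m_a}+{\cal U}+G|\psi_j|^2+G'|\psi_{3-j}|^2\Big]\psi_j
-\frac{\hbar\Omega_R}2\psi_{3-j},\qquad j=1,2,
\end{equation}
with $G>G'$. A background $\psi_1=\psi_2=\psi_0$ feels the external fields only through ${\cal U}-\hbar\Omega_R/2$. Any profile $\Omega_R(t,\bm x)$ can therefore be imposed without disturbing the flow, by adding $\hbar\Omega_R/2$ to ${\cal U}$. In particular, ${\cal U}=\hbar\Omega_R/2-m_av^2/2$ supports the DS flow at constant density $|\psi_0|^2=n_0$.

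Put $\psi_{1,2}=\psi_0(1\pm\eta)$ and linearize about a background of constant density. This perturbation decouples from the total density and obeys
\begin{equation}
i\hbar D\eta=\Big(-\frac{\hbar^2\Delta}{2m_a}+\hbar\Omega_R\Big)\eta+m_ac^2(\eta+\eta^*),\qquad m_ac^2=(G-G')n_0 .
\label{eta}
\end{equation}
The same equation holds in a smoothed core, if the drain is modelled there by a common one-body loss and the circulation by a common synthetic vector potential. Both enter Eq.~(\ref{eta}) only through $\bm v$. In units with $c=1$, set
\begin{equation}
\xi=\frac{\hbar}{2m_a},\qquad V=\frac{2m_a\Omega_R}{\hbar},\qquad H=-\Delta+V,\qquad \eta=-\xi P+i\Phi .
\end{equation}
The real and imaginary parts of Eq.~(\ref{eta}) are then
\begin{equation}
D\Phi=(1+\xi^2H)P,\qquad DP=-H\Phi .
\label{bog}
\end{equation}
No hydrodynamic approximation has been made. The $\xi^2$ term is the Bogoliubov dispersion, which breaks acoustic Lorentz invariance. Appendix \ref{app} also proves the following.

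{\it Let $b=c=1$, let $\nabla\cdot\bm v=0$ near the worldline, and let $V$ be given by Eq.~(\ref{trap}). For all sufficiently small $\epsilon$ and $0\le\xi\le\epsilon$, the solution of Eq.~(\ref{bog}) with initial data $(\Phi_0,P_0)$ satisfies}
\begin{equation}
\|(\Phi-\Phi_0,\,P-P_0)\|_\xi\le C\Big(\epsilon+\frac{\xi^2}{\epsilon^3}\Big),\qquad 0\le t\le t_1 ,
\label{thm2}
\end{equation}
{\it with $C$ independent of $\epsilon$ and $\xi$.}

Lengths here are in units of a fixed scale of the flow, such as $A$. The error is small when $\xi^{2/3}A^{1/3}\ll\epsilon\ll A$. The choice $\epsilon=\sqrt{\xi A}$ makes it $O(\sqrt{\xi/A})$.

The predicted angles are large. For $B=0$, a trap of aspect ratio $\sqrt2$ steered along the circular geodesic $r=2A$ gives a rotation of $2\pi(1-1/\sqrt2)\approx105^\circ$ per revolution. The instability of the orbit is irrelevant, since the path of the trap is prescribed.

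\section{Conclusions and discussions}\label{con}

Eqs.~(\ref{law1}) and (\ref{law2}) extend the precession formula of Ref.~\cite{cm} from circular Killing orbits to all timelike worldlines in all planar acoustic metrics. The laboratory rate is bounded by the local gradients of the flow and the proper acceleration, whatever the speed. For stationary gyroscopes it tends to the finite value (\ref{univ}) at the horizon, which gives a classical way of determining the surface gravity. Eqs.~(\ref{thm1}) and (\ref{thm2}) derive Fermi-Walker transport from the dynamics of the medium, so that no intrinsic phonon spin is required.

The realization has limitations. It is a result of linear mean-field theory on a finite time interval, and we have not evaluated the constant $C$ for a specific apparatus. That constant is finite for any smooth timelike crossing of the horizon. It is not claimed to be uniform as $\gamma\to\infty$, so approaching the limit (\ref{univ}) may require ever smaller traps. The shape of the trap must also be accurate: as an estimate, a relative error $\delta$ in its aspect ratio splits the two dipole frequencies by an amount of order $\delta/\epsilon$. Noise, nonlinear effects and such imperfections remain to be studied.

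\appendix

\section{Derivation of the error bounds}\label{app}

We construct an approximate solution and then compare it with the exact one by an energy estimate. This strategy is familiar from the study of small solitons on curved backgrounds \cite{stuart}. All constants below are independent of $\epsilon$ and $\xi$.

{\it Coordinates.} Let $S_1=\cos\theta\,\hat e_1+\sin\theta\,\hat e_2$ and $S_2=-\sin\theta\,\hat e_1+\cos\theta\,\hat e_2$. By section \ref{gf}, both are Fermi-Walker transported. With $R$ the plane rotation matrix, define
\begin{equation}
\bm y=R(-\theta)\Lambda(\bm x-\bm X),\qquad T_0=\tau(t)-\gamma b\,\bm w\cdot(\bm x-\bm X).
\end{equation}
On the worldline, the spacetime gradients are ${\rm grad}\,y^i=S_i$ and ${\rm grad}\,T_0=-u$. This follows by evaluating $dy^i$ and $dT_0$ on $u$, $e_1$ and $e_2$, using Eq.~(\ref{boost}). Let $M_{ij}(t)={\rm Hess}\,T_0(S_i,S_j)$ on the worldline, and set
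\begin{equation}
T=T_0-\tfrac12M_{ij}(t)y^iy^j .
\end{equation}
Then $(T,y^1,y^2)$ are coordinates in a fixed tube around the worldline, and $g^{\mu\nu}={\rm diag}(-1,1,1)$ at $\bm y=0$. The potential is exactly $\epsilon^{-2}W(|\bm y|/\epsilon)$. Differentiating $g^{0i}=g({\rm grad}\,T,{\rm grad}\,y^i)$ at $\bm y=0$ gives
\begin{equation}
\partial_kg^{0i}={\rm Hess}\,T(S_k,S_i)-{\rm Hess}\,y^i(S_k,u)=0-g(\nabla_uS_i,S_k)=0 .
\label{key}
\end{equation}
The first term vanishes by the choice of $M_{ij}$. In the second we used the symmetry of the Hessian and then Fermi-Walker transport. This is the only place where Eq.~(\ref{law1}) enters.

Write $\Box_g=g^{\mu\nu}\partial_\mu\partial_\nu+h^\mu\partial_\mu$, with $h^\mu=|g|^{-1/2}\partial_\nu(|g|^{1/2}g^{\mu\nu})$. The metric components are constant along $\bm y=0$, so Eq.~(\ref{key}) gives $h^0=\partial_kg^{0k}=0$ there.

{\it Approximate solution.} Put $\bm y=\epsilon\bm z$. For a profile $U(T,\bm z)$, Taylor expansion of the coefficients gives
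\begin{gather}
\epsilon^2e^{i\omega T/\epsilon}(\Box_g-V)\big(e^{-i\omega T/\epsilon}U\big)
=(\omega^2-H_0)U+\epsilon\,(2i\omega\partial_T+{\cal P})U+\epsilon^2{\cal R}_\epsilon U,\label{exp}\\
{\cal P}=-\omega^2(\partial_kg^{00})z^k+(\partial_kg^{ij})\,z^k\partial_{z^i}\partial_{z^j}+h^i\partial_{z^i}.
\end{gather}
The coefficients of ${\cal P}$ are evaluated at $(T,0)$. The remainder ${\cal R}_\epsilon$ is a second-order differential operator in $(T,\bm z)$. Its coefficients and their derivatives are bounded in the tube by polynomials in $|\bm z|$, uniformly in $\epsilon$.

Take $U_0=F(|\bm z|)z^1/|\bm z|$, which is odd and independent of $T$. The operator ${\cal P}$ reverses parity, so ${\cal P}U_0$ is even. The essential spectrum of $H_0$ starts at $W_\infty>\omega^2$, and $\omega^2$ has no even eigenfunction. Hence $H_0-\omega^2$ has a bounded inverse on even functions, and we may set
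\begin{equation}
U_1=(H_0-\omega^2)^{-1}{\cal P}U_0 .
\end{equation}
Both profiles are Schwartz functions of $\bm z$. Indeed, suppose $(H_0-\omega^2)U=J$ with $U\in L^2$ and $J$ Schwartz. Then $U$ is smooth by elliptic regularity, and $(-\Delta_z+W_\infty-\omega^2)U=J+(W_\infty-W)U$ is Schwartz. A Fourier transform shows that $U$ is Schwartz. Moreover, $U_1$ is a finite sum of fixed Schwartz functions with coefficients smooth in $T$.

Let $\chi_0(\bm y)$ be a fixed cutoff, supported in the tube and equal to one near $\bm y=0$. Define
\begin{equation}
\Phi_a={\rm Re}\big[\chi_0\,e^{-i\omega T/\epsilon}(U_0+\epsilon U_1)\big],\qquad J_a=(\Box_g-V)\Phi_a .
\end{equation}
The terms of orders $1$ and $\epsilon$ in Eq.~(\ref{exp}) cancel, and the cutoff contributes less than any power of $\epsilon$. So $J_a$ has amplitude $O(1)$ and decays rapidly on the scale $\epsilon$. Such a function has $L^2$ norm $O(\epsilon)$ on a slice of constant $t$. Each derivative or factor $\sqrt V$ costs one factor $1/\epsilon$. Therefore
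\begin{equation}
\|J_a\|_{L^2}\le C\epsilon,\qquad {\cal Q}(J_a)^{1/2}\le C,\qquad {\cal Q}(HD\Phi_a)^{1/2}\le C\epsilon^{-3}.
\label{res}
\end{equation}
Since $\Phi_0={\rm Re}[e^{-i\omega T_0/\epsilon}U_0]$ and $(T-T_0)/\epsilon=-\epsilon M_{ij}z^iz^j/2$, the same counting gives
\begin{equation}
\|(\Phi_a-\Phi_0,\,D\Phi_a-P_0)\|_\xi\le C\epsilon\qquad(0\le\xi\le\epsilon).
\label{close}
\end{equation}

{\it Energy estimate for Eq.~(\ref{kg}).} Derivatives of $V$ are of order $\epsilon^{-3}$, so we use an energy in which they do not appear. Write the derivative $\partial_t$ at fixed $\bm y$ as $D+\bm\beta\cdot\nabla$. On the worldline $\bm\beta=c\bm w$. Multiply $\bm\beta$ by a fixed cutoff equal to one near the worldline, so that $|\bm\beta|\le\beta_0c$ everywhere with $\beta_0<1$. The resulting vector field
\begin{equation}
Z=D+\bm\beta\cdot\nabla
\end{equation}
is uniformly timelike, including in the ergoregion and inside the horizon. For small $\epsilon$ it satisfies $ZV=0$, because $V$ depends only on $\bm y$ and is constant for $|\bm y|\ge\epsilon$. We also have $Z\Phi_0=-(\omega\dot\tau/\epsilon)U_0\sin(\omega T_0/\epsilon)$ up to a term of $L^2$ norm $O(\epsilon)$. Together with the term $V\Phi_0^2$ in Eq.~(\ref{norm}), this shows that the norm of $(\Phi_0,P_0)$ stays away from zero.

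For a solution of Eq.~(\ref{kg}), the stress tensor ${\cal T}_{\mu\nu}=\partial_\mu\Phi\partial_\nu\Phi-\frac12g_{\mu\nu}(\partial^\lambda\Phi\partial_\lambda\Phi+V\Phi^2)$ obeys
\begin{equation}
\nabla^\mu({\cal T}_{\mu\nu}Z^\nu)={\cal T}_{\mu\nu}\nabla^\mu Z^\nu-\tfrac12\Phi^2ZV={\cal T}_{\mu\nu}\nabla^\mu Z^\nu .
\end{equation}
The flux of this current through a slice of constant $t$ is uniformly equivalent to $\|(\Phi,D\Phi)\|_0^2$. The integral of the right side over the slice is bounded by a constant times the same quantity. By Gronwall's inequality the evolution is uniformly bounded in this norm on $[0,t_1]$. Duhamel's formula for $\Phi-\Phi_a$, with Eqs.~(\ref{res}) and (\ref{close}), proves Eq.~(\ref{thm1}).

{\it Energy estimate for Eq.~(\ref{bog}).} Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product on the plane, and define
\begin{equation}
{\cal E}=\tfrac12\|(\Phi,P)\|_\xi^2+\langle P,\bm\beta\cdot\nabla\Phi\rangle .
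\end{equation}
As $\beta_0<1$, this is uniformly equivalent to $\|(\Phi,P)\|_\xi^2$. For any density $\varrho$,
\begin{equation}
\frac d{dt}\int\varrho\,d^2x=\int\big[Z\varrho+\varrho\,\nabla\cdot(\bm v+\bm\beta)\big]d^2x .
\end{equation}
The commutators $[Z,\partial_i]$ and $[Z,\bm\beta\cdot\nabla]$ are spatial vector fields with bounded coefficients, and $ZV=0$. Integration by parts therefore gives
\begin{equation}
\dot{\cal E}=\langle H\Phi-\bm\beta\cdot\nabla P,\,Z\Phi\rangle
+\langle(1+\xi^2H)P+\bm\beta\cdot\nabla\Phi,\,ZP\rangle
-\langle(\nabla\cdot\bm\beta)P,\,Z\Phi\rangle+O({\cal E}).
\end{equation}
By Eq.~(\ref{bog}), the first two terms are $-\langle ZP,Z\Phi\rangle$ and $\langle Z\Phi,ZP\rangle$, so they cancel. In the third we insert $Z\Phi=P+\xi^2HP+\bm\beta\cdot\nabla\Phi$. One integration by parts in the $\xi^2$ term shows that it is $O({\cal E})$. Thus $|\dot{\cal E}|\le C{\cal E}$, and the evolution is bounded in $\|\cdot\|_\xi$ uniformly in $\epsilon$ and $\xi$.

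Choose the tube inside the region where $\nabla\cdot\bm v=0$, in which $\Box_g=-D^2+\Delta$. The pair $(\Phi_a,D\Phi_a)$ then solves Eq.~(\ref{bog}) with the added source $(-\xi^2HD\Phi_a,\,-J_a)$. By Eq.~(\ref{res}), this source has norm at most $C(\xi^2\epsilon^{-3}+\epsilon+\xi)$. Duhamel's formula, Eq.~(\ref{close}) and $\xi\le\epsilon$ now prove Eq.~(\ref{thm2}).

\begin{thebibliography}{99}
\bibitem{unruh} W. G. Unruh, Phys. Rev. Lett. {\bf 46}, 1351 (1981).
\bibitem{visser} M. Visser, Class. Quantum Grav. {\bf 15}, 1767 (1998), arXiv:gr-qc/9712010.
\bibitem{cgm} C. Chakraborty, O. Ganguly and P. Majumdar, {\it Inertial frame dragging in an acoustic analogue spacetime}, arXiv:1510.01436.
\bibitem{cm} C. Chakraborty and P. Majumdar, {\it Spinning gyroscope in an acoustic black hole: precession effects and observational aspects}, arXiv:1811.08349.
\bibitem{ckp} C. Chakraborty {\it et al.}, {\it Distinguishing Kerr naked singularities and black holes using the spin precession of a test gyro in strong gravitational fields}, arXiv:1611.08808.
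\bibitem{cmu} C. Chakraborty and B. Mukhopadhyay, {\it Spin precession in the gravity wave analogue black hole spacetime}, arXiv:2203.11459.
\bibitem{furtado} C. Furtado, A. M. de M. Carvalho, L. C. Garcia de Andrade and F. Moraes, arXiv:2611.24298.
\bibitem{jcb} R. T. Jantzen, P. Carini and D. Bini, Ann. Phys. (N.Y.) {\bf 215}, 1 (1992).
\bibitem{river} A. J. S. Hamilton and J. P. Lisle, Am. J. Phys. {\bf 76}, 519 (2008).
\bibitem{bgj} D. Bini, A. Geralico and R. T. Jantzen, arXiv:1607.08427, arXiv:1610.06513 and arXiv:1703.09525.
\bibitem{marck} J.-A. Marck, Proc. R. Soc. Lond. A {\bf 385}, 431 (1983).
\bibitem{majumder} P. Majumder, {\it Frenet-Serret invariants of timelike worldlines in Kerr spacetime: chart independence, horizon crossing and null-endpoint limits}, arXiv:2605.29759.
\bibitem{furtado2} C. Furtado, G. Q. Garcia, A. Guvendi and A. M. de M. Carvalho, arXiv:2611.00568.
\bibitem{singh} A. Singh, J. Samuel, C.-C. Liu, L. Angheluta, A. Concha and M. M. Bandi, {\it Unified hydrodynamic analogue of Aharonov-Bohm and Lense-Thirring effects}, arXiv:2604.21543.
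\bibitem{jeffery} G. B. Jeffery, Proc. R. Soc. Lond. A {\bf 102}, 161 (1922).
\bibitem{bryan} G. H. Bryan, Proc. Cambridge Philos. Soc. {\bf 7}, 101 (1890).
\bibitem{parker} L. Parker, Phys. Rev. D {\bf 22}, 1922 (1980).
\bibitem{perche} T. R. Perche, Phys. Rev. D {\bf 106}, 025018 (2022).
\bibitem{mosta} A. Mostafazadeh, {\it Relativistic adiabatic approximation and geometric phase}, arXiv:quant-ph/9807003.
\bibitem{vw} M. Visser and S. Weinfurtner, Phys. Rev. D {\bf 72}, 044020 (2005).
\bibitem{berti} A. Berti {\it et al.}, {\it Analog Hawking radiation from a spin-sonic horizon in a two-component Bose-Einstein condensate}, arXiv:2408.17292.
\bibitem{stuart} D. M. A. Stuart, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 37}, 312 (2004).
\end{thebibliography}

\end{document}
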